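\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Axisymmetric Navier--Stokes flows with a critical inflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study axisymmetric solutions of the Navier--Stokes equations in $\R^3$ which obey the one-sided scale-invariant bound $ru_r\ge -M$. Their regularity is known for $M<2$, while for $M>2$ the equation for the circulation $\Ga=ru_\theta$ provides no modulus of continuity at the axis. We prove regularity for every $M$ if $(M-2)|\Ga|^4$ is below an absolute constant near the axis. In particular, it suffices that $\Ga$ tends to zero uniformly at the axis, at any rate. For a swirl of arbitrary size we obtain regularity at the endpoint $M=2$ and beyond it, for $M\le 2+c/\|\Ga|_{t=0}\|_{L_\infty}$.
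\end{abstract}

\section{Introduction and Main Results}\label{Intro}

Let $u_0\in W^2_2(\R^3)$ be a divergence-free axisymmetric vector field. The object of this paper is the Cauchy problem
\begin{equation}
\left\{\quad\begin{gathered}
\pa_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{in }\R^3\times(0,T),\\
u|_{t=0}=u_0.
\end{gathered}\right.
\label{NSE}
\end{equation}
Here $T\in(0,\infty]$ is the maximal existence time of the strong solution $u\in C([0,T);W^2_2(\R^3))$. In cylindrical coordinates $u=u_re_r+u_\theta e_\theta+u_ze_z$, and the three components depend only on $(r,z,t)$. Throughout the paper the initial data are such that
\begin{equation}
0<G:=\|ru_{0,\theta}\|_{L_\infty(\R^3)}<\infty.
\label{G}
\end{equation}
The circulation $\Ga:=ru_\theta$ solves a scalar equation with a singular drift,
\begin{equation}
\pa_t\Ga+u\cdot\nabla\Ga-\Delta\Ga+\frac2r\,\pa_r\Ga=0,
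\label{Gamma}
\end{equation}
and $|\Ga|\le G$ by the maximum principle \cite{CL}. We measure the motion of the fluid towards the axis by the function
$$
k:=-ru_r,
$$
which we call the inflow. Bounds on $\Ga$ and on $k$ are invariant under the natural scaling of \eqref{NSE}.

Flows without swirl are globally regular \cite{Lad}, \cite{UY}. For flows with swirl this is an open problem, and so are the following two weaker questions.
\begin{itemize}
\item[(A)] Is $T=\infty$ if $|\Ga|$ is small near the axis, or at least if $\Ga\to0$ uniformly as $r\to0$?
\item[(B)] Is $T=\infty$ if $k\le M$ for some constant $M$?
\end{itemize}

The known answers to (A) require a rate, $|\Ga|\le C|\ln r|^{-\alpha}$. Up to restrictions on $C$, the exponent $\alpha=2$ was reached by Lei and Zhang \cite{LZ}, $\alpha=\frac32$ by Wei \cite{Wei}, $\alpha=\frac54$ by Palasek \cite{Pal}, and $\alpha=\frac14$ by Li, Liu and Zhang \cite{LLZ}. See \cite{YZ} for a condition on radial integrals of $\Ga^2$. Li and Pan \cite{LP} allow every small $\alpha>0$ if, in addition, $r(|u_r|+|u_z|)\le C|\ln r|^{\gamma}$ with $\gamma<\alpha/6$.

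As for (B), the bound $|u|\le M/r$ on the whole velocity excludes blow-up \cite{CSTY}, \cite{KNSS}. One-sided conditions of the Serrin type on $u_r$ were studied in \cite{NP}, \cite{KPZ}, and Q.~S.~Zhang \cite{QZ} has recently treated the condition $u_r\ge-M(T-t)^{-1/2}$. Question (B) itself was answered by Pan \cite{Pan} for $M=1$ and by Z.~Zhang \cite{ZZ} for $M<2$. We know of no result for larger $M$.

The role of the number $2$ is seen from the following example. For $M>2$ and $\ep>0$ put
$$
b^\ep:=-\frac{Mr}{r^2+\ep^2}\,e_r+\frac{2M\ep^2z}{(r^2+\ep^2)^2}\,e_z,\qquad
\Ga^\ep:=1-\Big(1+\frac{r^2}{\ep^2}\Big)^{1-\frac M2}.
$$
The field $b^\ep$ is smooth and divergence-free, and $rb^\ep_r\ge-M$. The function $\Ga^\ep$ is a stationary solution of \eqref{Gamma} with $b^\ep$ in place of $u$. It vanishes on the axis and takes values in $[0,1)$, but $\Ga^\ep\to1$ at every point off the axis as $\ep\to0$. Thus for $M>2$ no estimate of the decay of $\Ga$ at the axis follows from \eqref{Gamma} and the bound $k\le M$. To pass this threshold we use the fact that $u$ is determined by its own vorticity.

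Given $r_0>0$ and $t_0\in(0,T)$, we set
$$
Q:=\{(r,z,t):\ 0<r\le r_0,\ z\in\R,\ t_0\le t<T\},\qquad
m(r,z,t):=\max_{0\le s\le r}|\Ga(s,z,t)|.
$$

\begin{theorem}\label{Theorem_1}
There is an absolute constant $c_*>0$ with the following property. Let $u$ be the strong solution of \eqref{NSE} with \eqref{G}, and suppose that for some $r_0$ and $t_0$
\begin{equation}
-ru_r\ \le\ 2+\frac{c_*}{G}+\frac{c_*}{m^4}
\label{Hyp_1}
\end{equation}
at all points of $Q$ where $m\ne0$. Then $T=\infty$.
\end{theorem}

Condition \eqref{Hyp_1} is scale-invariant, and it restricts neither $u_z$ nor the outflow. It compares the inflow with the circulation at the same height and at the same time. For a constant bound on the inflow it gives the following statement.

\begin{corollary}\label{Corollary}
Suppose that $ru_r\ge-M$ in $Q$, and put $\Ga_*:=\lim\limits_{r\to0}\ \sup\limits_{z\in\R,\ t_0\le t<T}m(r,z,t)$. Then $T=\infty$ in each of the following cases:
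\begin{itemize}
\item[{\rm 1)}] $M\le2+c_*/G$. In particular, $M=2$ is admissible for all data.
\item[{\rm 2)}] $(M-2)\,\Ga_*^4<c_*$. In particular, every $M$ is admissible if $\Ga\to0$ uniformly as $r\to0$.
\end{itemize}
\end{corollary}

In the second case one applies Theorem \ref{Theorem_1} with a smaller $r_0$. In the same way, the bounds $|\Ga|\le C|\ln r|^{-\alpha}$ and $ru_r\ge-C|\ln r|^{\gamma}$ imply regularity for $0\le\gamma<4\alpha$. This extends the range in \cite{LP} and removes the assumptions made there on $u_z$ and on the outflow.

When the circulation is small near the axis, only averages of the inflow matter. Let $\mu$ be a probability measure on $[0,1]\times[-1,1]$ such that
\begin{equation}
\mu([0,1]\times A)\le|A|\qquad\text{for all Borel sets }A\subset[-1,1].
\label{mu}
\end{equation}
With $U:=u_r/r$ we define
$$
k_\mu(r,z,t):=-r^2\int U(rs,z+r\tau,t)\,d\mu(s,\tau).
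$$

\begin{theorem}\label{Theorem_2}
Let $u$ and $c_*$ be as in Theorem \ref{Theorem_1}, and let $\mu$ satisfy \eqref{mu}. If for some $r_0$ and $t_0$
\begin{equation}
m^4\,\big(1+\max\{k_\mu,0\}\big)\le c_*\qquad\text{in }Q,
\label{Hyp_2}
\end{equation}
then $T=\infty$.
\end{theorem}

For example, if $\mu$ is the uniform measure on $\{1\}\times[-1,1]$, then $4\pi rk_\mu$ is the net inward flux through the side of the cylinder of radius $r$ and height $2r$. Hence a solution with $\Ga_*=0$ is regular as soon as these fluxes do not exceed $Mr$ for some $M$.

We do not settle (A) or (B) in full. We show that the hypotheses of the two questions together imply regularity, and we answer (B) for a range of $M$ which extends beyond the limit of the linear theory.

The proof couples the energy inequality for $\Om=\omega_\theta/r$ with a weighted estimate of $\Ga$. The pairing of $\int\Om^2dx$ with $\int\Ga^4r^{-6}dx$ is taken from Lei and Zhang \cite{LZ}. We add two observations. First, the dissipation of $\Om$ controls the deviation of $k$ from a parabola $Sr^2$. A bounded inflow therefore cannot be effective at radii much smaller than the length determined by this dissipation, and no logarithm is lost in the estimate. Second, large values of $\Ga$ can be handled by a convex function of $\Ga$ which grows slightly faster than an exponential. For such a function the diffusion absorbs an inflow larger than $2$.

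Section \ref{Meridional} collects the estimates of $\Om$ and of the inflow. Section \ref{Circulation} contains the weighted estimates of the circulation, and Section \ref{Proofs} derives Theorems \ref{Theorem_1} and \ref{Theorem_2} from them. Some known auxiliary facts are placed in the Appendix.

The notation is as follows. The symbols $L_p$ and $W^l_p$ stand for Lebesgue and Sobolev spaces. In integrals of axisymmetric functions we omit the factor $2\pi$, so that $dx=r\,dr\,dz$, and $\|f\|^2:=\int f^2dx$. We write
$$
\omega_\theta:=\pa_zu_r-\pa_ru_z,\qquad \Om:=\frac{\omega_\theta}r,\qquad F:=\frac{u_\theta}r=\frac{\Ga}{r^2}.
$$
The centered Hardy--Littlewood maximal operator on $\R$ is denoted by $\mathcal M$.

\section{Estimates of the Meridional Flow}\label{Meridional}

For $0<t<T$ the functions $U$, $F$ and $\Om$ are smooth across the axis and belong to all the spaces $W^l_2(\R^3)$, see Proposition \ref{Smoothness}. They satisfy the well-known equations
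\begin{gather}
\pa_t\Om+u\cdot\nabla\Om-\Big(\Delta+\frac2r\pa_r\Big)\Om=\pa_z(F^2),
\label{Omega}\\
\Big(\Delta+\frac2r\pa_r\Big)U=\pa_z\Om,
\label{Biot_Savart}
\end{gather}
see, for instance, \cite[(1.6) and (2.1)]{LLZ}. We begin with the energy inequality.

\begin{lemma}\label{Energy}
For $0<t<T$ we have
\begin{equation}
\frac d{dt}\|\Om\|^2+\|\pa_z\Om\|^2\ \le\ \int\frac{\Ga^4}{r^8}\,dx.
\label{Energy_inequality}
\end{equation}
\end{lemma}

\begin{proof}
Multiplication of \eqref{Omega} by $\Om$ gives
$$
\frac12\frac d{dt}\|\Om\|^2+\|\nabla\Om\|^2+\int_\R\Om(0,z,t)^2dz=-\int F^2\pa_z\Om\,dx\le\frac12\|F^2\|^2+\frac12\|\pa_z\Om\|^2.\qedhere
$$
\end{proof}

The next lemma compares the inflow and its averages with a parabola.

\begin{lemma}\label{Parabola}
Fix $t\in(0,T)$ and put $S(z):=-U(0,z,t)$. There is a function $h\ge0$ on $\R$ such that
\begin{equation}
|k(r,z,t)-S(z)r^2|\le h(z)r^3,\qquad |k_\mu(r,z,t)-S(z)r^2|\le h(z)r^3
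\label{Parabola_1}
\end{equation}
for all $r>0$, $z\in\R$ and all $\mu$ satisfying \eqref{mu}. Moreover,
\begin{equation}
\int_\R h^2dz\le C_1\|\pa_z\Om\|^2,\qquad\int_\R S^2dz\le\|\Om\|^2,
\label{Parabola_2}
\end{equation}
where $C_1\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
We omit the variable $t$ and set
$$
j(z):=\Big(\int_0^\infty\Big|\frac{\pa_rU(r,z)}r\Big|^2r\,dr\Big)^{1/2},\qquad
h:=j+2\mathcal Mj+2\mathcal M(S').
$$
By the Cauchy--Schwarz inequality,
$$
|U(r,z)+S(z)|\le\int_0^r|\pa_rU(s,z)|\,ds\le r\,j(z).
$$
Since $k=-r^2U$, this gives the first inequality in \eqref{Parabola_1}. For $(s,\tau)\in[0,1]\times[-1,1]$ it also gives
$$
|U(rs,z+r\tau)+S(z)|\le r\,j(z+r\tau)+\int_{z-r}^{z+r}|S'(y)|\,dy.
$$
We integrate this with respect to $\mu$. By \eqref{mu} the integral of the right-hand side is at most $2r\mathcal Mj(z)+2r\mathcal M(S')(z)$, which proves the second inequality in \eqref{Parabola_1}. Finally, \eqref{Parabola_2} follows from Proposition \ref{Elliptic} and the boundedness of $\mathcal M$ in $L_2(\R)$.
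\end{proof}

\section{Weighted Estimates of the Circulation}\label{Circulation}

This section is devoted to the right-hand side of \eqref{Energy_inequality}. Let $\eta\in(0,1)$ be a parameter. For $\eta<s\le G$ we set
\begin{equation}
\sigma(s):=\frac{\eta^2}{s^2}+\frac\eta G,\qquad\text{so that}\qquad 0<\sigma(s)\le2.
\label{sigma}
\end{equation}

\begin{proposition}\label{Main_estimate}
Let $\tilde k$ be one of the functions $k$ and $k_\mu$. Suppose that the following two conditions hold at every point $(r,z,t)\in Q$:
\begin{itemize}
\item[{\rm (i)}] if $|\Ga(r,z,t)|>\eta$, then $6k(r,z,t)\le12+\sigma(|\Ga(r,z,t)|)$;
\item[{\rm (ii)}] if $|\Ga(r,z,t)|\le\eta$, then $\Ga(r,z,t)^4\,\tilde k(\rho,z,t)\le3\eta^4$ for all $\rho\in[r,r_0]$.
\end{itemize}
Then there is a locally absolutely continuous function $\mathcal F\ge0$ on $[t_0,T)$ such that
\begin{equation}
\frac{d\mathcal F}{dt}+\int\frac{\Ga^4}{r^8}\,dx\ \le\ C_2\,\eta^4\Big(\|\pa_z\Om\|^2+\frac{\|\Om\|^2}{r_0^2}\Big)+C_0
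\label{Main_inequality}
\end{equation}
for almost all $t\in(t_0,T)$. Here $C_2$ is an absolute constant, and $C_0$ depends only on $\eta$, $G$, $r_0$ and $\|u_0\|$.
\end{proposition}

The proof rests on three lemmas. The first one concerns convex functions of $\Ga$.

\begin{lemma}\label{Convex}
Let $\beta\in C^1[-G,G]$ be even and piecewise smooth. Suppose that $\beta(s)=s^4$ near zero and that $\beta''$ is positive and bounded away from zero outside each neighborhood of zero. Put $q:=(\beta')^2/(\beta\beta'')$, with $q(0):=\frac43$ and with either one-sided value at the jumps of $\beta''$. Then for every $\lambda>0$ and almost all $t\in(0,T)$
\begin{equation}
\frac d{dt}\int\frac{\beta(\Ga)}{r^6}\,dx+\int\Big(6\lambda-24-\frac{\lambda^2}4\,q(\Ga)-6k\Big)\frac{\beta(\Ga)}{r^8}\,dx\ \le\ 0.
\label{Convex_inequality}
\end{equation}
\end{lemma}

\begin{proof}
Put $w:=\beta(\Ga)$. By \eqref{Gamma} we have almost everywhere
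\begin{equation}
\pa_tw+u\cdot\nabla w-\Big(\pa_r^2-\frac1r\pa_r+\pa_z^2\Big)w=-\beta''(\Ga)|\nabla\Ga|^2.
\label{w}
\end{equation}
The values of $\beta''$ at its jumps do not matter here, because $\nabla\Ga=0$ almost everywhere on each level set of $\Ga$.

We integrate \eqref{w} against $r^{-6}dx$. Since $|\beta^{(i)}(s)|\le C|s|^{4-i}$ for $i=0,1,2$ and $\Ga=r^2F=ru_\theta$, all the integrals converge by Proposition \ref{Smoothness}. There are no boundary terms on the axis, as $w=O(r^8)$ and $\pa_rw=O(r^7)$. We have
$$
\int_0^\infty\Big(\pa_r^2w-\frac{\pa_rw}r\Big)\frac{dr}{r^5}=(30-6)\int_0^\infty w\,\frac{dr}{r^7},\qquad
-\int\frac{u\cdot\nabla w}{r^6}\,dx=6\int\frac{kw}{r^8}\,dx.
$$
Therefore
\begin{equation}
\frac d{dt}\int\frac w{r^6}\,dx+\int\frac{\beta''(\Ga)|\nabla\Ga|^2}{r^6}\,dx=\int(24+6k)\frac w{r^8}\,dx.
\label{w_identity}
\end{equation}
Completing the square, we find
$$
\beta''(\Ga)|\pa_r\Ga|^2\ \ge\ \lambda\,\frac{\pa_rw}r-\frac{\lambda^2}4\,q(\Ga)\,\frac w{r^2}.
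$$
We insert this into \eqref{w_identity} and use $\int r^{-7}\pa_rw\,dx=6\int r^{-8}w\,dx$.
\end{proof}

Now we choose $\beta$. If $G\le\eta$, we take $\beta(s)=s^4$. If $G>\eta$, we put
$$
\ell(s):=\frac\eta{12}\Big(2+\frac\eta s-\frac{s-\eta}G\Big),\qquad\eta\le s\le G,
$$
and define
\begin{equation}
\beta(s):=\begin{cases}s^4,&|s|\le\eta,\\[1mm]
\eta^4\exp\displaystyle\int_\eta^{|s|}\frac{d\tau}{\ell(\tau)},&\eta<|s|\le G.\end{cases}
\label{beta}
\end{equation}
Note that $\frac\eta{12}\le\ell\le\frac\eta4$ and $\ell'=-\frac\sigma{12}$. Since $\ell(\eta)=\frac\eta4$, the function $\beta$ is of class $C^1$. In both cases we set
\begin{equation}
\mathcal F(t):=\int\frac{\Ga^4+24\,\beta(\Ga)}{r^6}\,dx.
\label{Functional}
\end{equation}
The second lemma shows that near the axis $\mathcal F$ is produced only where the circulation is small and the inflow is not.

\begin{lemma}\label{Production}
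Suppose that condition {\rm (i)} holds. Put $\delta:=\frac1{150}$ and
$$
B(t):=\{(r,z):\ 0<r<r_0,\ \ |\Ga(r,z,t)|\le\eta,\ \ k(r,z,t)>2\delta\}.
$$
Then for almost all $t\in(t_0,T)$
\begin{equation}
\frac{d\mathcal F}{dt}+\int\frac{\Ga^4}{r^8}\,dx\ \le\ 150\int_{B(t)}\frac{k\,\Ga^4}{r^8}\,dx+C_0,
\label{Production_inequality}
\end{equation}
where $C_0$ depends only on $\eta$, $G$, $r_0$ and $\|u_0\|$.
\end{lemma}

\begin{proof}
For the function $s^4$ we have $q=\frac43$. For the function \eqref{beta} and $s>\eta$ we have $\beta'=\beta/\ell$ and $\beta''=(1-\ell')\beta/\ell^2$. Hence
$$
48-36\,q(s)=48-\frac{36}{1+\sigma/12}=12+\frac{36\,\sigma}{12+\sigma}\ \ge\ 12+2\sigma,\qquad s>\eta,
$$
while $48-36\,q(s)=0$ for $|s|\le\eta$. We apply Lemma \ref{Convex} to $s^4$ with $\lambda=9$ and to $\beta$ with $\lambda=12$. This gives
\begin{equation}
\frac{d\mathcal F}{dt}+\int\frac{\Theta}{r^8}\,dx\le0,\qquad
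\Theta:=(3-6k)\,\Ga^4+24\,\big(48-36\,q(\Ga)-6k\big)\,\beta(\Ga).
\label{Theta}
\end{equation}
We estimate $\Theta$ from below in three regions.

Let $r<r_0$ and $s:=|\Ga|>\eta$. By (i) we have $6k\le12+\sigma\le14$, so that $\Theta\ge-11s^4+24\,\sigma\beta$. Put $y:=s/\eta$. The function $y^6e^{-4(y-1)}$ attains its maximum at $y=\frac32$, and this maximum is less than $2$. As $\ell\le\frac\eta4$, we get
$$
\sigma(s)\beta(s)\ge y^{-2}\eta^4e^{4(y-1)}\ge\tfrac12\,\eta^4y^4=\tfrac12\,s^4.
$$
Thus $\Theta\ge\Ga^4$ in this region.

Let $r<r_0$ and $|\Ga|\le\eta$. Then $\Theta=(3-150k)\Ga^4$. This is at least $\Ga^4$ if $k\le2\delta$, and it is at least $\Ga^4-150k\Ga^4$ on $B(t)$.

Finally, for $r\ge r_0$ we use the crude bound $\Theta\ge\Ga^4-C(\eta,G)(1+|k|)\Ga^4$. By the maximum principle and the energy inequality $\|u(t)\|\le\|u_0\|$,
$$
\int_{r\ge r_0}(1+|k|)\frac{\Ga^4}{r^8}\,dx\le\frac1{r_0^6}\int\big(G^2u_\theta^2+G^3|u_r||u_\theta|\big)\,dx\le\frac{G^2+G^3}{r_0^6}\,\|u_0\|^2.
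$$
Substituting these three bounds into \eqref{Theta}, we obtain \eqref{Production_inequality}.
\end{proof}

The third lemma is one-dimensional. It will be applied at each height separately.

\begin{lemma}\label{Slice}
Let $S\in\R$, $h\ge0$, $a>0$ and $\delta\in(0,1]$ be numbers, and let $k$, $\tilde k$ be continuous functions on $(0,r_0]$ such that
\begin{equation}
|k(r)-Sr^2|\le hr^3,\qquad|\tilde k(r)-Sr^2|\le hr^3.
\label{Slice_1}
\end{equation}
Let $g$ be a measurable function on a measurable set $B\subset(0,r_0)$. Suppose that for every $r\in B$
\begin{equation}
k(r)>2\delta,\qquad0\le g(r)\le a,\qquad g(r)\,\tilde k(\rho)\le a\quad\text{for all }\rho\in[r,r_0].
\label{Slice_2}
\end{equation}
Then
$$
\int_Bg(r)\,k(r)\,\frac{dr}{r^7}\ \le\ \frac{7a}{\delta^2}\Big(h^2+\frac{S^2}{r_0^2}\Big).
$$
\end{lemma}

\begin{proof}
We split $B$ into $B_1:=\{r\in B:\ hr^3\ge\delta/2\}$ and $B_2:=B\setminus B_1$.

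For $r\in B_1$ we use $k\le\tilde k+2hr^3$ and \eqref{Slice_2} with $\rho=r$:
$$
g(r)k(r)\le a+2ahr^3\le\frac{4a}\delta\,hr^3.
$$
Since $\int_{B_1}r^{-4}dr\le\frac{2h}{3\delta}$, the integral over $B_1$ is at most $3ah^2/\delta^2$.

Suppose that $B_2$ is not empty, and let $r\in B_2$. From \eqref{Slice_1} and $k(r)>2\delta$ we get
\begin{equation}
Sr^2>\delta,\qquad k(r)\le Sr^2+\frac\delta2\le2Sr^2,\qquad2hr<\frac\delta{r^2}<S.
\label{Slice_3}
\end{equation}
In particular, $S>0$. Put $\rho:=\min\{r_0,\frac S{2h}\}$, with $\rho:=r_0$ if $h=0$. This number does not depend on $r$, and $\rho\ge r$ by \eqref{Slice_3}. Moreover,
$$
\tilde k(\rho)\ge\rho^2(S-h\rho)\ge\tfrac12\,S\rho^2.
$$
Now \eqref{Slice_2} gives $g(r)\le2a/(S\rho^2)$, and hence $g(r)k(r)\le4ar^2/\rho^2$. Consequently,
$$
\int_{B_2}g\,k\,\frac{dr}{r^7}\le\frac{4a}{\rho^2}\int_{\sqrt{\delta/S}}^\infty\frac{dr}{r^5}=\frac a{\delta^2}\,\frac{S^2}{\rho^2}\le\frac a{\delta^2}\Big(4h^2+\frac{S^2}{r_0^2}\Big).
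$$
It remains to add the two estimates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Main_estimate}]
Let $\mathcal F$ be given by \eqref{Functional}. Fix $t\in(t_0,T)$ and take $S$ and $h$ from Lemma \ref{Parabola}. For each $z$ with $h(z)<\infty$ we apply Lemma \ref{Slice} with
$$
B=\{r:\ (r,z)\in B(t)\},\qquad g(r)=\Ga(r,z,t)^4,\qquad a=3\eta^4,\qquad\delta=\tfrac1{150}.
$$
Condition \eqref{Slice_1} is \eqref{Parabola_1}, and \eqref{Slice_2} follows from (ii) and the definition of $B(t)$. Integrating in $z$ and using \eqref{Parabola_2}, we find
$$
\int_{B(t)}\frac{k\,\Ga^4}{r^8}\,dx\le\frac{21\,\eta^4}{\delta^2}\Big(C_1\|\pa_z\Om\|^2+\frac{\|\Om\|^2}{r_0^2}\Big).
$$
Together with Lemma \ref{Production} this proves \eqref{Main_inequality} with $C_2=21\cdot150^3\,C_1$.
\end{proof}

\section{Proof of Main Results}\label{Proofs}

We fix the absolute constants
\begin{equation}
\eta:=C_2^{-1/4}\in(0,1),\qquad c_*:=\frac{\eta^4}6.
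\label{Constants}
\end{equation}
Both theorems are consequences of the following lemma.

\begin{lemma}\label{Closing}
If conditions {\rm (i)} and {\rm (ii)} of Proposition \ref{Main_estimate} hold with this $\eta$, then $T=\infty$.
\end{lemma}

\begin{proof}
Put $Y:=\|\Om\|^2+\mathcal F$ and add \eqref{Energy_inequality} to \eqref{Main_inequality}. The integrals of $\Ga^4r^{-8}$ cancel, and so do the terms $\|\pa_z\Om\|^2$, because $C_2\eta^4=1$. We are left with
$$
\frac{dY}{dt}\le\frac Y{r_0^2}+C_0.
$$
By the Gronwall lemma,
$$
\|\Om(t)\|^2\le\big(Y(t_0)+C_0r_0^2\big)\,e^{(t-t_0)/r_0^2},\qquad t_0\le t<T.
$$
If $T$ were finite, this would contradict Proposition \ref{Continuation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_1}]
We verify (i) and (ii) with $\tilde k=k$. Let $(r,z,t)\in Q$ and $s:=|\Ga(r,z,t)|$. There is nothing to check if $s=0$. Otherwise $m(\rho,z,t)\ge s>0$ for $\rho\in[r,r_0]$, and \eqref{Hyp_1} gives
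\begin{equation}
k(\rho,z,t)\le2+\frac{c_*}G+\frac{c_*}{s^4},\qquad r\le\rho\le r_0.
\label{Use_of_Hyp}
\end{equation}
If $s>\eta$, we take $\rho=r$ and obtain from \eqref{Constants}
$$
6k(r,z,t)\le12+\frac{\eta^4}G+\frac{\eta^4}{s^4}\le12+\sigma(s).
$$
This is (i). If $s\le\eta$, we multiply \eqref{Use_of_Hyp} by $s^4$ and use $s\le G$:
$$
s^4k(\rho,z,t)\le2\eta^4+c_*\eta^3+c_*\le3\eta^4.
$$
This is (ii), and Lemma \ref{Closing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_2}]
By \eqref{Hyp_2} we have $\Ga^4\le c_*<\eta^4$ in $Q$, so (i) is void. For $0<r\le\rho\le r_0$ we have
$$
\Ga(r,z,t)^4\,k_\mu(\rho,z,t)\le m(\rho,z,t)^4\max\{k_\mu(\rho,z,t),0\}\le c_*\le3\eta^4.
$$
Thus (ii) holds with $\tilde k=k_\mu$, and Lemma \ref{Closing} applies again.
\end{proof}

\section{Appendix}

The three facts below are known. The first one justifies the integrations by parts in Sections \ref{Meridional} and \ref{Circulation}.

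\begin{proposition}\label{Smoothness}
The functions $u$, $U$, $F$ and $\Om$ belong to $C^1((0,T);W^l_2(\R^3))$ for every $l\ge0$.
\end{proposition}

\begin{proof}
For $u$ this is the standard smoothing property of strong solutions. Write $x=(x',z)$ and
$$
(Af)(x):=\int_0^1s\,f(sx',z)\,ds.
$$
By the Minkowski inequality the operator $A$ is bounded in each space $W^l_2(\R^3)$. The identities $\pa_r(ru_r)=-r\pa_zu_z$, $\pa_r(ru_\theta)=r(\operatorname{curl}u)_z$ and $\pa_r(r\omega_\theta)=-r\Delta u_z$ give
$$
U=-A(\pa_zu_z),\qquad F=A\big((\operatorname{curl}u)_z\big),\qquad\Om=-A(\Delta u_z).\qedhere
$$
\end{proof}

Estimates of the next type go back to \cite{HLL}; see also \cite[Lemma 2.1]{Wei} and \cite[Lemma 2.1]{LLZ}.

\begin{proposition}\label{Elliptic}
For $0<t<T$ we have
$$
\int_\R U(0,z,t)^2dz\le\|\Om\|^2,\qquad
\Big\|\frac{\pa_rU}r\Big\|^2+\int_\R|\pa_zU(0,z,t)|^2dz\le\|\pa_z\Om\|^2.
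$$
\end{proposition}

\begin{proof}
Testing \eqref{Biot_Savart} with $U$, we get
$$
\|\nabla U\|^2+\int_\R U(0,z,t)^2dz=\int\Om\,\pa_zU\,dx\le\|\nabla U\|^2+\frac14\|\Om\|^2.
$$
Next we test \eqref{Biot_Savart} with $r^{-1}\pa_rU$, which is square integrable since $|r^{-1}\pa_rU|\le|\nabla^2U|$. As $\pa_rU=0$ on the axis, we have
$$
\iint\pa_r^2U\,\pa_rU\,dr\,dz=0,\qquad\iint\pa_z^2U\,\pa_rU\,dr\,dz=\frac12\int_\R|\pa_z U(0,z,t)|^2dz.
$$
Therefore
$$
3\Big\|\frac{\pa_rU}r\Big\|^2+\frac12\int_\R|\pa_zU(0,z,t)|^2dz\le\frac12\|\pa_z\Om\|^2+\frac12\Big\|\frac{\pa_rU}r\Big\|^2.\qedhere
$$
\end{proof}

The last fact is the continuation criterion of Chen, Fang and Zhang \cite{CFZ}, in the form stated in \cite[Lemma 2.2]{LLZ}.

\begin{proposition}\label{Continuation}
Let $u_0\in W^2_2(\R^3)$ be axisymmetric and divergence-free, with $ru_{0,\theta}\in L_\infty(\R^3)$. If the maximal existence time $T$ of the strong solution is finite, then $\sup\limits_{t_0\le t<T}\|\Om(t)\|=\infty$ for every $t_0\in(0,T)$.
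\end{proposition}

\end{document}
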